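\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}{\bar{\mu}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the inequality description\\ of a binary tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zwiernik and Smith described, by equations and inequalities, the leaf
distributions of binary Markov processes on a trivalent tree. We give a short,
self-contained proof of their theorem, with all degenerate distributions
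included. The tree is cut at an inner edge, induction supplies parameters for
the two sides, and the equations join the sides by a single number. The quartet
inequality then says that one $2\times2$ table is nonnegative. We also prove
their assertion about second order moments in a stronger form, by determining
which means and nonzero covariances occur in the model.
\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62H05, 62E15.\\
\textbf{Keywords:} latent tree models, binary data, tree cumulants,
semialgebraic models, Fr\'echet bounds.

\tableofcontents

\section{Introduction}

When a Markov process on a tree is observed only at the leaves, the observed
distribution is restricted in two ways. Conditional independence forces
polynomial equations, and nonnegativity of the hidden probabilities forces
inequalities. For binary variables a complete list of both was found by
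Zwiernik and Smith \cite[Theorem 4.7]{ZS11}. Our aim is to prove their theorem
with little more than the following classical observation \cite{Frechet}.

\begin{exmp}[Fr\'echet bounds]\label{ex:frechet}
For $\lambda_v\in[0,1]$ put $p_v(1)=\lambda_v$, $p_v(0)=1-\lambda_v$ and
$\mb_v=1-2\lambda_v$. The only $2\times2$ table with margins $p_u,p_v$ and
covariance $c$ is
\begin{equation}\label{eq:table}
q(x,y)=p_u(x)p_v(y)+(-1)^{x+y}c,\qquad x,y\in\{0,1\}.
\end{equation}
Only the two entries from which $|c|$ is subtracted can be negative. Since
$2p_v(0)=1+\mb_v$ and $2p_v(1)=1-\mb_v$, the table is nonnegative if and only if
\begin{equation}\label{eq:frechet}
4|c|\leq(1\pm\mb_u)(1\mp\sgn(c)\,\mb_v).
\end{equation}
Throughout, $\sgn(0)=1$, and a formula containing $\pm$ stands for two formulae,
one with all upper signs and one with all lower signs.
\end{exmp}

The proof in \cite{ZS11} starts from a product formula and from expressions for
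the squared parameters, both taken from \cite{ZS12}. It checks that these
expressions do not depend on the leaves used to compute them and that they
reproduce the second and third moments up to sign. It then chooses the signs,
treats the higher moments, verifies positivity, and handles zero covariances by
a decomposition into a forest. The proof given here does not invert the
parametrization. Each inductive step introduces one new parameter, defined by a
single division, so there are no consistency checks and no signs to choose.

Several other treatments are known. Pearl and Tarsi \cite{PT} assembled a tree
from its three-leaf marginals, and Klaere and Liebscher \cite{KL} analysed trees
with three and four leaves. The closest alternative to \cite{ZS11} is due to
Allman, Rhodes and Taylor \cite{ART}, who also work upwards from small trees.
They allow any number of states and obtain different inequalities, using tensor
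orbits and positive semidefinite quadratic forms. Their main theorem assumes
nonsingular parameters, and the singular binary case is treated separately.
Star trees are characterized by flattening ranks and supermodularity in
\cite{ARSZ}. There is also a book account \cite[Chapter 7]{Zbook}, which we have
not been able to consult in full.

The ingredients below have their own history. Tree cumulants and their product
formula are due to Zwiernik and Smith \cite{ZS12}. We reprove the formula with
the expansion over edge sets that Sudderth, Wainwright and Willsky \cite{SWW}
used for the loop series of Chertkov and Chernyak. Joining two trees along an
edge is a standard device in the study of phylogenetic invariants \cite{AR}.
What we add is an induction in these coordinates that carries the equations and
the inequalities together. The characterization of the model uses no result
from the papers just mentioned. For the supplementary assertion on covariances
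we quote two classical facts about tree metrics and splits, and we use
McShane's extension formula \cite{McShane}.

Section \ref{sec:models} sets up the model and the product formula. The main
theorem is stated in Section \ref{sec:main} and illustrated on a quartet in
Section \ref{sec:quartet}. Complete proofs are in the appendices. The
characterization of the model needs only the first proof in Appendix
\ref{app:proofs}, followed by Appendix \ref{app:main}.

\section{Tree models and the product formula}\label{sec:models}

Let $T=(V,E)$ be a tree with leaf set $[n]$. As in \cite{ZS11}, we call $T$
\emph{trivalent} if all degrees are at most three, and we assume this
throughout. A \emph{Markov process} on $T$ is a random vector $Y\in\{0,1\}^V$
obtained by drawing the state of a root and then passing along each edge, away
from the root, with a $2\times2$ stochastic matrix. The model $\M_T$ consists of
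the resulting distributions of the leaf vector $X=(Y_1,\dots,Y_n)$. The
\emph{tripod model} is the model of the star with three leaves. Its members are
the distributions of three binary variables that are independent given a fourth.

For $W\subseteq V$ let $T(W)$ be the smallest subtree containing $W$. We write
unions by juxtaposition, as in $IJ$ and $Ik$. Deleting an edge divides the
leaves into an \emph{edge split} $A|B$. For $I\subseteq[n]$ let $\Pi(I)$ be the
set of partitions of $I$ whose blocks $B$ span pairwise disjoint subtrees $T(B)$.

Let $P$ be any distribution of a binary vector $X=(X_1,\dots,X_n)$, with central
moments $\mu_I=\E\prod_{i\in I}(X_i-\E X_i)$. A repeated index means a repeated
factor, so $\mu_{ii}$ is a variance. The \emph{tree cumulants} $\kappa_I$ are
defined recursively by
\begin{equation}\label{eq:cumulants}
\mu_I=\sum_{\pi\in\Pi(I)}\ \prod_{B\in\pi}\kappa_B,
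\qquad\emptyset\neq I\subseteq[n].
\end{equation}
Thus $\kappa_i=0$, and $\kappa_I=\mu_I$ for $|I|\leq3$. The means and the tree
cumulants determine all moments, and hence determine $P$. We write $P^I$ for the
marginal on $I$ and put
\begin{equation}\label{eq:det}
\Det P^{ijk}=\mu_{ijk}^2+4\mu_{ij}\mu_{ik}\mu_{jk}.
\end{equation}
Appendix \ref{app:coordinates} confirms that these definitions agree with those
of \cite{ZS11}.

\begin{defn}\label{def:weighting}
A \emph{weighting} of $T$ assigns a number $\lambda_v\in[0,1]$ to each node and
a real number $t_e$ to each edge. Put $d_v=\lambda_v(1-\lambda_v)$ and
$\mb_v=1-2\lambda_v$, so that $\mb_v^2+4d_v=1$. For $W\subseteq V$ with
$|W|\geq2$ let
\begin{equation}\label{eq:w}
w_W=\prod_{e\in T(W)}t_e\ \prod_{v\in T(W)}d_v\
\prod_{v:\ \deg_{T(W)}v=3}\mb_v.
\end{equation}
The weighting \emph{represents} $P$ if $\lambda_i=\E X_i$ for all leaves and
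$\kappa_I=w_I$ for all $I\subseteq[n]$ with $|I|\geq2$. For distinct nodes $u,v$
let $F(u,v)$ denote condition \eqref{eq:frechet} with $c=w_{uv}$. The weighting
is \emph{feasible} if $F(u,v)$ holds for every edge $uv$.
\end{defn}

The next statement is an unrooted form of \cite[Proposition 4.1]{ZS12}. It is
proved in Appendix \ref{app:proofs} by multiplying out one product.

\begin{prop}\label{prop:product}
A distribution lies in $\M_T$ if and only if some feasible weighting represents
it. A feasible weighting satisfies $F(u,v)$ for all distinct nodes $u,v$.
\end{prop}

The main theorem refers to the tripod model. To make the final description
explicit we also reprove \cite[Proposition 2.5]{ZS11}, although the proof of the
main theorem does not use it.

\begin{prop}\label{prop:tripod}
A distribution $P$ on $\{0,1\}^3$ lies in the tripod model if and only if either
\begin{itemize}
\item[(i)] $\mu_{123}$ and at least two of $\mu_{12},\mu_{13},\mu_{23}$ are zero, or
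\item[(ii)] $\mu_{12}\mu_{13}\mu_{23}>0$ and, whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:tripod}
|\mu_{jk}|\sqrt{\Det P}\pm\mu_{123}\mu_{jk}\leq(1\pm\mb_i)\mu_{jk}^2,
\qquad\text{where }\mb_i=1-2\E X_i.
\end{equation}
\end{itemize}
\end{prop}

\section{The implied equations and inequalities}\label{sec:main}

We begin with covariances. When they are all nonzero, the constraints in
\cite[Proposition 4.5]{ZS11} are
\begin{equation}\label{eq:fourpoint}
0\leq\min\left\{\frac{\mu_{ik}\mu_{jl}}{\mu_{ij}\mu_{kl}},
\frac{\mu_{il}\mu_{jk}}{\mu_{ij}\mu_{kl}}\right\}\leq1
\qquad\text{for all }i,j,k,l\in[n],
\end{equation}
with repetitions allowed. These do not mention a particular tree. The shape of
$T$ is recorded by the equations
\begin{equation}\label{eq:tetrad}
\mu_{ik}\mu_{jl}=\mu_{il}\mu_{jk}
\qquad\text{for all edge splits $A|B$ and all $i,j\in A$, $k,l\in B$.}
\end{equation}
Zwiernik and Smith conclude that there are no further second order constraints
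by inspecting their list of conditions. We prove more: no further constraint on
means and covariances can even be implied by the list. A Gaussian counterpart
appears in \cite{SZAS}.

\begin{prop}\label{prop:second}
Let $P$ be a distribution on $\{0,1\}^n$ with all $\mu_{ij}\neq0$.
\begin{itemize}
\item[(a)] There exist a trivalent tree $T$ and $Q\in\M_T$ with the same means
and covariances as $P$ if and only if \eqref{eq:fourpoint} holds.
\item[(b)] For a prescribed $T$, such a $Q$ exists if and only if
\eqref{eq:fourpoint} and \eqref{eq:tetrad} hold.
\end{itemize}
\end{prop}

This is proved in Appendix \ref{app:proofs}. Whether $P$ itself lies in the
model depends on its higher moments.

\begin{thm}[Zwiernik and Smith \cite{ZS11}]\label{thm:main}
Let $T$ be a trivalent tree with leaf set $[n]$. A probability distribution $P$
on $\{0,1\}^n$ lies in $\M_T$ if and only if it satisfies the following
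conditions.
\begin{description}
\item[(C1)] For every edge split $A|B$ and all nonempty $I_1,I_2\subseteq A$ and
$J_1,J_2\subseteq B$,
\[
\kappa_{I_1J_1}\kappa_{I_2J_2}=\kappa_{I_1J_2}\kappa_{I_2J_1}.
\]
\item[(C2)] Every marginal $P^{ijk}$ with $i<j<k$ lies in the tripod model.
\item[(C3)] If $i,j\in I$ and $\mu_{ij}=0$, then $\kappa_I=0$.
\item[(C4)] For every edge split $A|B$ and all $i,j\in A$ and $k,l\in B$,
\[
(2\mu_{ik}\mu_{jl})^2\leq
\Bigl(\sqrt{\mu_{jl}^2\Det P^{ijk}}\pm\mu_{jl}\mu_{ijk}\Bigr)
\Bigl(\sqrt{\Det P^{ikl}}\mp\mu_{ikl}\Bigr).
\]
\end{description}
Moreover, when no covariance vanishes, \eqref{eq:fourpoint} gives all the
constraints on second order moments alone, in the sense of Proposition
\ref{prop:second}.
\end{thm}

\begin{proof}[Sketch of the proof]
The details are in Appendix \ref{app:main}. Substituting \eqref{eq:w} turns (C4)
into a nonnegative multiple of $F(u,v)$, where $u,v$ are the branch points of
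the quartet. Necessity can then be read off from Proposition \ref{prop:product}.
For sufficiency we use induction on $n$, with (C2) as the base. If all
covariances across some edge vanish, then (C3) lets us give that edge weight
zero. Otherwise we cut at an inner edge. Condition (C1) provides a weight for
it, and (C4) shows that this weight is feasible.
\end{proof}

\section{Example: A quartet with one infeasible edge}\label{sec:quartet}

Let leaves $1,2$ be adjacent to $u$ and leaves $3,4$ to $v$, and let $uv$ be an
edge. Take $\lambda_u=\frac14$, $\lambda_v=\frac34$ and $w_{uv}=\frac18$. Give
each leaf mean $\frac12$ and each pendant edge weight $2$. The table
\eqref{eq:table} on the inner edge is
\[
\frac1{16}\begin{bmatrix}5&7\\-1&5\end{bmatrix},
\]
so the weighting is not feasible. The pendant edges do carry stochastic
matrices: leaves $1,2$ equal $1$ with conditional probabilities
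$\frac38,\frac78$, and leaves $3,4$ with $\frac18,\frac58$. Summing over the
hidden states gives a probability distribution $P$. Indeed, each entry is a
positive multiple of $7+5L+5L'-LL'$, where $L,L'$ are likelihood ratios in
$(0,\frac{49}9]$.

The expansion \eqref{eq:expansion} below does not use positivity, so the
weighting represents $P$, and (C1) and (C3) hold. Summing over the state of $v$
gives leaf $3$ the conditional probabilities $\frac5{12},\frac34$ given the
state of $u$. Hence $P^{123}$ lies in the tripod model, and (C2) follows by
symmetry. However,
\[
\mu_{13}=\mu_{24}=2^{-5},\qquad\mu_{123}=-\mu_{134}=2^{-7},\qquad
\Det P^{123}=\Det P^{134}=2^{-12},
\]
and (C4) with the lower signs would require $2^{-18}\leq2^{-19}$. Thus
$P\notin\M_T$. Means and covariances cannot reveal this. They are matched by the
process with all means $\frac12$, pendant correlations $\sqrt3/4$ and inner
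correlation $\frac23$.

\section{Discussion}

In the proof of sufficiency each of the four conditions has one job. Condition
(C2) starts the induction, (C3) separates independent parts, (C1) joins
dependent parts, and (C4) makes the joining table nonnegative. The parameters on
the two sides of a cut never have to be compared, because the sides share no
node. This is why identifiability and label switching play no part.

The argument depends on having two states, since only then is the dependence
along an edge described by one number. For larger state spaces the methods of
\cite{ART} give results that this proof does not.

\appendix

\section{Moment coordinates}\label{app:coordinates}

This appendix only matches our notation with that of \cite{ZS11}. The members of
$\Pi(I)$ are exactly the partitions obtained by deleting edges of $T(I)$: to
obtain $\pi$, delete all edges outside the trees $T(B)$, $B\in\pi$. A refinement
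of $\nu$ within $\Pi(I)$ amounts to a choice of a member of $\Pi(B)$ for each
$B\in\nu$. Hence \eqref{eq:cumulants} gives
$\prod_{B\in\nu}\mu_B=\sum_{\pi\leq\nu}\prod_{B\in\pi}\kappa_B$. M\"obius
inversion on $\Pi(I)$ now yields the formula by which \cite{ZS11} defines
$\kappa_I$.

In \cite{ZS11}, $\Det$ denotes Cayley's hyperdeterminant. It is invariant under
linear substitutions of determinant one in each index, and such substitutions
carry a probability table to its table of central moments. Evaluating it on the
latter gives \eqref{eq:det}.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Take a feasible weighting. We may assume that $t_{uv}=0$ whenever $d_ud_v=0$,
since this changes no $w_W$. For $y\in\{0,1\}^V$ put $z_v=y_v-\lambda_v$ and
\begin{equation}\label{eq:joint}
p(y)=\prod_{v\in V}p_v(y_v)\prod_{uv\in E}(1+t_{uv}z_uz_v).
\end{equation}
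Since $p_v(y_v)z_v=(-1)^{1+y_v}d_v$, the table \eqref{eq:table} with $c=w_{uv}$
on an edge $uv$ equals $p_u(y_u)p_v(y_v)(1+t_{uv}z_uz_v)$. Therefore the matrix
$p_v(y_v)(1+t_{uv}z_uz_v)$ is stochastic. So, for any root, \eqref{eq:joint} is
a Markov process, with means $\lambda_v$ and with these tables as edge marginals.

Every Markov process $Y$ arises in this way. Put $\lambda_v=\E Y_v$ and choose
$t_{uv}$ so that $w_{uv}=\Cov(Y_u,Y_v)$ on each edge, which is possible because
the covariance vanishes if $d_ud_v=0$. This weighting is feasible by Example
\ref{ex:frechet}, and a Markov process is determined by its edge marginals.

It remains to compute the tree cumulants of \eqref{eq:joint}. Let
$m_v(r)=\sum_{y_v}p_v(y_v)z_v^r$. For $r=0,1,2,3$ this equals
$1,\,0,\,d_v,\,d_v\mb_v$. Multiplying out the product over edges gives, for
nonempty $I\subseteq[n]$,
\begin{equation}\label{eq:expansion}
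\mu_I=\sum_{S\subseteq E}\ \prod_{e\in S}t_e\
\prod_{v\in V}m_v\bigl(\deg_Sv+\mathbf 1_{v\in I}\bigr).
\end{equation}
A term vanishes unless the nodes of degree one in $S$ are exactly the elements
of $I$. The sets $S$ with this property are the forests
$\bigcup_{B\in\pi}T(B)$, where $\pi\in\Pi(I)$ has no singleton block, and the
corresponding term is $\prod_{B\in\pi}w_B$. Comparison with
\eqref{eq:cumulants} gives $\kappa_I=w_I$ for $|I|\geq2$, by induction on $|I|$.
Means and tree cumulants determine a distribution, so the first assertion follows.

Summing \eqref{eq:joint} over the state of a leaf simply deletes that leaf and
its edge. Hence the marginal on a path $T(uv)$ again has the form
\eqref{eq:joint}. The formula just proved, applied to this path, gives
$w_{uv}=\Cov(Y_u,Y_v)$. Example \ref{ex:frechet} now gives $F(u,v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tripod}]
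For a weighting of the tripod with centre $h$, put $a_i=t_{hi}d_i$ and
$m=d_ha_1a_2a_3$. If the weighting represents $P$, then $\mu_{ij}=d_ha_ia_j$ and
$\mu_{123}=m\mb_h$. If $m=0$, then (i) holds. Otherwise
$\mu_{12}\mu_{13}\mu_{23}=d_hm^2>0$, $\Det P=m^2$ and $m=a_i\mu_{jk}$. With
$s=\sgn(a_i)$, inequality \eqref{eq:tripod} becomes
$|a_i|(1\pm s\mb_h)\leq1\pm\mb_i$. Multiplication by $1\mp s\mb_h>0$ shows that
this is equivalent to $F(i,h)$. This proves necessity.

In case (i), with $\mu_{13}=\mu_{23}=0$ say, the moments show that $X_3$ is
independent of $(X_1,X_2)$. Then $X_1$ can serve as the hidden variable. In case
(ii) put $m=\sqrt{\Det P}$, $\mb_h=\mu_{123}/m\in(-1,1)$ and $a_i=m/\mu_{jk}$,
and give the leaves their observed means. This defines a weighting, since all
$d_i>0$. We have $d_h=\mu_{12}\mu_{13}\mu_{23}/m^2$, so $d_ha_ia_j=\mu_{ij}$ and
$d_ha_1a_2a_3=m$. The weighting therefore represents $P$, and it is feasible by
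the equivalence above.
\end{proof}

The next proof uses two classical facts.
\begin{itemize}
\item[(T1)] Let $\delta$ be a nonnegative symmetric $n\times n$ matrix with zero
diagonal, and suppose that
$\delta_{ij}+\delta_{kl}\leq\max\{\delta_{ik}+\delta_{jl},\delta_{il}+\delta_{jk}\}$
for all $i,j,k,l$. Then $\delta$ is the matrix of leaf distances of a trivalent
tree with nonnegative edge lengths \cite{Buneman}, \cite[Chapter 7]{SS}.
\item[(T2)] Say that two bipartitions of $[n]$ \emph{cross} if all four
intersections of their parts are nonempty. A bipartition is an edge split of a
trivalent tree if and only if it crosses no edge split of that tree
\cite[Chapter 3]{SS}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Write $\rho_{ij}=\mu_{ij}/\sqrt{\mu_{ii}\mu_{jj}}$. For a weighting put
$r_{uv}=t_{uv}\sqrt{d_ud_v}$ on each edge, so that
\begin{equation}\label{eq:path}
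w_{ij}=\sqrt{d_id_j}\prod_{e\in T(ij)}r_e.
\end{equation}
Suppose that $Q$ exists. Then each $r_e$ is a nonzero correlation, and
\eqref{eq:path} gives \eqref{eq:tetrad}. The first ratio in
\eqref{eq:fourpoint} is the product of $r_e^2$ over the edges separating $ij$
from $kl$, divided by the product of $r_e^2$ over those separating $ik$ from
$jl$. The second ratio is obtained by exchanging $k$ and $l$. Both are positive.
Edge splits do not cross, so one of the two denominators is an empty product.
This gives \eqref{eq:fourpoint}.

Conversely, assume \eqref{eq:fourpoint}. Replacing $X_i$ by $1-X_i$ preserves
the models and both conditions, so we may assume that all $\mu_{1i}>0$. Taking
$i=j=1$ in \eqref{eq:fourpoint} shows that all covariances are then positive.
The upper bound in \eqref{eq:fourpoint} says that $\delta_{ij}=-\log\rho_{ij}$
satisfies the hypothesis of (T1). Let $T'$ be the resulting tree.

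For (a), take $T=T'$. For (b), suppose that an edge of positive length in $T'$
separates $ik$ from $jl$. Then
$\delta_{ik}+\delta_{jl}<\delta_{il}+\delta_{jk}$, so by \eqref{eq:tetrad} no
edge of $T$ separates $ij$ from $kl$. By (T2), every split of positive length in
$T'$ is thus a split of $T$. We move these lengths to $T$ and give its other
edges length zero. In both cases $\delta$ extends to a path distance on all
nodes of $T$.

It remains to choose the hidden means. Use the coordinate
$\phi_v=\frac12\log\frac{\lambda_v}{1-\lambda_v}$. For a positive covariance
$c=\rho\sqrt{d_ud_v}$, the bounds \eqref{eq:frechet} read
$|\phi_u-\phi_v|\leq-\log\rho$. The pairwise marginals of $P$ are nonnegative,
so the observed means satisfy $|\phi_i-\phi_j|\leq\delta_{ij}$. Consequently
\[
\phi_v=\min_{i\in[n]}(\phi_i+\delta_{iv}),\qquad v\in V,
\]
agrees with the given values at the leaves. By the triangle inequality it
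satisfies $|\phi_u-\phi_v|\leq\delta_{uv}$ on every edge. The weighting with
these means and with $r_{uv}=e^{-\delta_{uv}}$ is therefore feasible. By
\eqref{eq:path}, the leaf marginal $Q$ of \eqref{eq:joint} has the means and
covariances of $P$.
\end{proof}

\section{Proof of the main theorem}\label{app:main}

The last sentence of the theorem is Proposition \ref{prop:second}. We prove the
equivalence in three lemmas. The \emph{median} of three leaves is the node
common to the three paths between them.

\begin{lem}\label{lem:quartet}
Suppose that a weighting, not necessarily feasible, represents $P$. Let
$i,j,k,l$ be as in (C4), let $u$ be the median of $i,j,k$, and let $v$ be the
median of $i,k,l$. Then $F(u,v)$ implies (C4) for these leaves. The converse
holds if $\mu_{ik}\mu_{jl}\neq0$.
\end{lem}

\begin{proof}
Put $c=w_{uv}$. Let $a_i,a_j$ be the products $w_{iu},w_{ju}$ with the factor
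$d_u$ omitted, and let $a_k,a_l$ be $w_{kv},w_{lv}$ with $d_v$ omitted. By
\eqref{eq:w},
\[
\mu_{ij}=a_ia_jd_u,\qquad\mu_{ik}=a_ia_kc,\qquad\mu_{jk}=a_ja_kc,\qquad
\mu_{ijk}=a_ia_ja_kc\,\mb_u.
\]
(If $i=j$, then $u=i$ and these formulae hold with $a_i=1$, because
$(X_i-\lambda_i)^2=d_i+\mb_i(X_i-\lambda_i)$.) Since $\mb_u^2+4d_u=1$, we get
$\Det P^{ijk}=(a_ia_ja_kc)^2$. In the same way, with $g=a_ia_ka_l$,
\[
\mu_{jl}=a_ja_lc,\qquad\mu_{ikl}=gc\,\mb_v,\qquad\Det P^{ikl}=(gc)^2.
\]
Hence, with $\varepsilon=\sgn(g)$ and $K=a_j^2g^2|c|^3\geq0$, condition (C4) reads
\[
K\cdot4|c|\leq K\,(1\pm\varepsilon\mb_u)(1\mp\varepsilon\sgn(c)\,\mb_v).
\]
The sign $\varepsilon$ only permutes the two inequalities, so this is $F(u,v)$
multiplied by $K$. Finally, $K>0$ whenever $\mu_{ik}\mu_{jl}=a_jgc^2$ is nonzero.
\end{proof}

\begin{lem}\label{lem:necessary}
Every $P\in\M_T$ satisfies (C1)--(C4).
\end{lem}

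\begin{proof}
Let $e=uv$ be an edge with split $A|B$. Let $T_u\supseteq A$ and
$T_v\supseteq B$ be the components left when $e$ is deleted. For any weighting
and nonempty $I\subseteq A$, $J\subseteq B$, grouping the factors in
\eqref{eq:w} gives
\begin{equation}\label{eq:cut}
w_{IJ}=\alpha_I\,t_e\,\beta_J.
\end{equation}
Here $\alpha_I$, the product of the factors in $T_u$, depends only on $I$ and on
the weighting of $T_u$. Likewise $\beta_J$ depends only on $J$ and on the
weighting of $T_v$.

Now represent $P$ by a feasible weighting, using Proposition \ref{prop:product}.
Condition (C1) follows from \eqref{eq:cut}. Condition (C2) holds because three
leaves are independent given the state of their median. Condition (C3) holds
because $\mu_{ij}$ is a subproduct of $w_I$ when $i,j\in I$. Condition (C4)
follows from the second part of Proposition \ref{prop:product} and Lemma
\ref{lem:quartet}.
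\end{proof}

\begin{lem}\label{lem:sufficient}
Every distribution $P$ satisfying (C1)--(C4) lies in $\M_T$.
\end{lem}

\begin{proof}
We use induction on $n$. Suppressing a node of degree two changes none of the
conditions, and a Markov process on the smaller tree extends to the larger one
by letting that node copy a neighbour. We may therefore assume that all inner
nodes have degree three. For $n\leq2$ every distribution lies in the model, and
for $n=3$ the assertion is (C2).

Let $n\geq4$. For nonempty $L\subsetneq[n]$, the tree cumulants of $P^L$ on
$T(L)$ are the $\kappa_I$ with $I\subseteq L$, and the edge splits of $T(L)$ are
restrictions of those of $T$. So $P^L$ inherits (C1)--(C4). By induction and
Proposition \ref{prop:product}, it is represented by a feasible weighting
$\omega_L$ of $T(L)$. It suffices to construct such a weighting for $P$.

\medskip\noindent
\emph{Case 1: some edge split $A|B$ has $\mu_{ik}=0$ for all $i\in A$, $k\in B$.}
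Use $\omega_A$ and $\omega_B$ on the disjoint trees $T(A)$ and $T(B)$. Put $t=0$
on all other edges and $\lambda=\frac12$ on all other nodes. This weighting is
feasible, and $w_I=\kappa_I$ if $I$ lies within $A$ or within $B$. If $I$ meets
both, then $w_I=0$, and $\kappa_I=0$ by (C3). So the weighting represents $P$.

\medskip\noindent
\emph{Case 2: every edge lies on a path between two leaves with nonzero covariance.}
Choose an edge $e=uv$ between inner nodes. Its split $A|B$ has $|A|,|B|\geq2$.
Choose $i\in A$ and $k\in B$ with $\mu_{ik}\neq0$. Weight $T_u$ by the
restriction of $\omega_{Ak}$ and $T_v$ by the restriction of $\omega_{iB}$. This
fixes the numbers $\alpha_I$ and $\beta_J$ of \eqref{eq:cut}. It also gives
$w_I=\kappa_I$ for $I$ within $A$ or within $B$, and condition $F$ on every edge
other than $e$.

Applying \eqref{eq:cut} to $\omega_{Ak}$ and to $\omega_{iB}$, we obtain
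constants $\beta',\alpha'$ with
\[
\kappa_{Ik}=\alpha_I\beta',\qquad\kappa_{iJ}=\alpha'\beta_J
\]
for all nonempty $I\subseteq A$ and $J\subseteq B$. Set
$t_e=\alpha'\beta'/\mu_{ik}$. By (C1),
\[
\kappa_{IJ}=\frac{\kappa_{Ik}\,\kappa_{iJ}}{\mu_{ik}}
=\alpha_I\,t_e\,\beta_J=w_{IJ}.
\]
Thus the weighting represents $P$, and only $F(u,v)$ remains to be checked.

By the hypothesis of this case, each edge weight and each $d_x$, $x\in V$, is a
factor of a nonzero covariance. Hence all of them are nonzero, and so are all
covariances. Since $u$ and $v$ have degree three, we can choose $j\in A$ and
$l\in B$ so that $u$ is the median of $i,j,k$ and $v$ is the median of $i,k,l$.
Condition (C4) and Lemma \ref{lem:quartet} now give $F(u,v)$.
\end{proof}

Lemmas \ref{lem:necessary} and \ref{lem:sufficient} complete the proof of
Theorem \ref{thm:main}.

\end{document}
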